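\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short disproof of the periodic tiling conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greenfeld and Tao proved that, for some finite abelian group $G_0$, there is a
finite set that tiles $\Z^2\times G_0$ by translations but cannot do so
periodically. We give a short, self-contained proof. It uses a Sudoku puzzle
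with only four digits and four directions. The digits are stored in the slopes
of lines over $\F_5$, so that each forbidden pattern is excluded by tiling with
a single hyperplane.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite non-empty subset of a finitely generated abelian group $G$.
The \emph{tiling equation} $A\oplus F=G$, in the unknown $A\subset G$, says that
the translates $a+F$, $a\in A$, partition $G$. A subset of $G$, or a function on
$G$, is \emph{periodic} if it is invariant under a subgroup of finite index. A
tiling equation, or a system of them in one unknown, is \emph{aperiodic} if it
has a solution but no periodic solution.

\begin{conjecture}[Periodic tiling conjecture]\label{ptc}
No single tiling equation $A\oplus F=G$ is aperiodic.
\end{conjecture}

The conjecture now stands as follows.
\begin{itemize}
\item It holds for $G=\Z$ by Newman \cite{N}, and for $G=\Z^2$ by Bhattacharya
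\cite{B}; see also \cite{GT21}.
\item Greenfeld and Tao disproved it for a group $\Z^2\times G_0$ with $G_0$
finite. The result was announced in \cite{GT22} and proved in \cite{GT24}, with
$G_0$ a $2$-group. They went on to prove an undecidability theorem by related
methods \cite{GT25}.
\item A recent manuscript of OpenAI \cite{O} gives a second proof, in which $G_0$
is cyclic, and deduces counterexamples in $\Z^3$ and $\R^3$. Demaine and
Langerman \cite{DL} adapted it to show that tiling $\Z^3$ by one tile is
undecidable.
\end{itemize}

The purpose of this paper is to give a simpler proof of the theorem of Greenfeld
and Tao.

\begin{theorem}[Counterexample to Conjecture \ref{ptc}]\label{main}
There are a finite abelian group $G_0$ and a finite non-empty set
$F\subset\Z^2\times G_0$ such that the equation $A\oplus F=\Z^2\times G_0$ is
aperiodic.
\end{theorem}

The proof uses no outside result. It gives $G_0=\Z/25\Z\times(\Z/5\Z)^{52}$
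(Remark \ref{size}); this group is not cyclic, so we do not recover the
three-dimensional theorem of \cite{O}. Counterexamples in $\Z^d$ and $\R^d$ for
large $d$ are derived from Theorem \ref{main} by the general transference
results\footnote{A gap in the proof of \cite[Lemma 2.1]{MSS} is pointed out in
\cite{DL}, where the reduction is verified in the case needed there. Nothing
below depends on these results.} \cite[Corollary 1.2]{MSS} and
\cite[Theorem 2.1]{GT24}. That step does not depend on how $F$ is built, and we
do not revisit it.

The overall plan is that of Greenfeld and Tao \cite{GT23,GT22,GT24}, which
\cite{O} also follows. One stacks a system of tiling equations into one
equation, forces the tiling set to be the graph of a function, and makes this
function solve a ``Sudoku puzzle''. The puzzle is modelled on the last non-zero
digit of an integer in base $p$, and periodic solutions are excluded by
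rescaling. (As noted in \cite{GT24}, similar $p$-adic functions had been used by
Aanderaa and Lewis \cite{AL}.) The stacking argument and the tiles that express
graphs and invariance are taken from their work. The three remaining steps,
which make up most of the earlier proofs, are replaced.

\emph{The rules.} In \cite{GT22,GT24}, pointwise rules are expressed through a
library of two-valued functions that must be normalized against one another. In
\cite{O}, a symbol is recorded by the dependence of a function on an auxiliary
finite variable, and is controlled by families of cycle tests and activation
tests. We share this idea of an auxiliary variable, but make the dependence
linear: a bit is the slope of a line over $\F_5$. Forbidding a pattern of bits
then takes one tile, a hyperplane (Section \ref{sec:functional}).

\emph{Excluding constant solutions.} This is the role of the permutation
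condition in \cite{GT24} and of the seed channels in \cite{O}. Here it is done by
Hermite's identity for the floor function and a five-term sum
(Lemma \ref{hermite}).

\emph{The puzzle.} The puzzles of \cite{GT22} and \cite{O} involve $p^2$
directions of invariance, with $p>48$ and $p>200$ respectively. To solve them one
proves that a function which is almost affine on lines is almost affine on the
board, and then compares consecutive scales. Our puzzle has $p=5$ and four
directions, and is rescaled by the map $(x,y)\mapsto(y,5x)$, which exchanges two
pairs of directions. Its rigidity comes down to the fact that pairwise
intersecting edges of a graph form a star or a triangle (Sections
\ref{sec:sudoku} and \ref{sec:solve}).

Throughout, $\F_5=\Z/5\Z$, and an integer in an equation over $\F_5$ stands for
its residue.

\section{Reduction to a system of tiling equations}\label{sec:stack}

The following lemma and its proof are essentially
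\cite[Theorem 3.1, Lemma 3.2]{GT24}.

\begin{lemma}[Stacking]\label{stack}
Suppose that the system $A\oplus F_m=G$, $m=1,\dots,M$, is aperiodic. Then for
some $K=\F_5^r$ there is an aperiodic tiling equation
$\tilde A\oplus F=G\times K$.
\end{lemma}

\begin{proof}
Colour the points of $K$ independently and uniformly with $M$ colours, and let
$E_1,\dots,E_M$ be the colour classes. For $d\neq0$ there are $|K|/5$ disjoint
pairs $\{b,b+d\}$, one in each coset of $\F_5d$. Hence the probability that
$E_m-E_m\neq K$ for some $m$ is at most
\begin{equation}\label{prob}
M|K|\,(1-M^{-2})^{|K|/5},
\end{equation}
which is less than $1$ for large $r$. So we may fix a partition
$K=E_1\uplus\dots\uplus E_M$ into non-empty sets such that any two translates of
the same $E_m$ meet. Put $F=\biguplus_m F_m\times E_m$.

If $A$ solves the system, then $(A\times\{0\})\oplus F=G\times K$. Conversely,
suppose $\tilde A\oplus F=G\times K$. Fix $z\in G$, and let $n_m$ be the number
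of $(a,b)\in\tilde A$ with $z\in a+F_m$. The tiling partitions the fibre
$\{z\}\times K$ into $n_1$ translates of $E_1$, $n_2$ translates of $E_2$, and so
on. Thus $n_m\leq1$ for all $m$, and $\sum_m n_m|E_m|=|K|=\sum_m|E_m|$. It follows
that every $n_m$ equals $1$, so the projection of $\tilde A$ to $G$ solves the
system. This projection is not periodic, so neither is $\tilde A$.
\end{proof}

\section{Encoding puzzles by functional equations}\label{sec:functional}

Let $\Gamma=\Z^2\times\Z/25\Z$, with points $(x,y,t)$, and let $e=(0,0,1)$. For
$h\in\Gamma$ and $\psi\colon\Gamma\to\F_5$, write
$\partial_h\psi(z)=\psi(z+h)-\psi(z)$.

\begin{definition}
Let $c\in\F_5$. A function $\psi\colon\Gamma\to\F_5$ \emph{avoids the slope $c$}
if, for every $z\in\Gamma$, the five values $\psi(z+se)-cs$, $s=0,\dots,4$, are
distinct.
\end{definition}

Two facts are immediate. If $\psi$ avoids the slope $c$, then $\partial_e\psi$
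never equals $c$. Conversely, if $\psi(x,y,t)=t\,\sigma(x,y)$ and $\sigma$ never
equals $c$, then $\psi$ avoids the slope $c$.

\begin{lemma}[Encoding functional equations]\label{tiles}
Let $H=\F_5^N$. Consider finitely many conditions on $f\colon\Gamma\to H$, each
of the form
\[
\partial_h(\lambda\circ f)=c\qquad\text{or}\qquad
\lambda\circ f\text{ avoids the slope }c,
\]
where $\lambda\colon H\to\F_5$ is a non-zero linear form,
$h\in\Gamma\setminus\{0\}$ and $c\in\F_5$. Then there is a finite system of tiling
equations in $\Gamma\times H$ whose solutions are exactly the graphs of the
functions satisfying these conditions.
\end{lemma}

\begin{proof}
The equation $A\oplus(\{0\}\times H)=\Gamma\times H$ says that $A$ is the graph of
a function $f$. Put $\psi=\lambda\circ f$. Each condition says that, for certain
distinct pairs $(h_0,c_0),\dots,(h_4,c_4)\in\Gamma\times\F_5$, the five values
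$\psi(z+h_s)+c_s$ are distinct for every $z$. Indeed, for the first kind take
$(0,c),(h,1),\dots,(h,4)$, and for the second take the pairs $(se,-cs)$. Now let
\[
F=\biguplus_{s=0}^4\ \{-h_s\}\times\lambda^{-1}(c_s).
\]
The number of representations of $(z,\xi)\in\Gamma\times H$ in $A+F$ is the number
of $s$ with $\psi(z+h_s)+c_s=\lambda(\xi)$. Since $\lambda$ is onto, the condition
is equivalent to $A\oplus F=\Gamma\times H$.
\end{proof}

These conditions can also force a slope to vary.

\begin{lemma}[Encoding a non-constant slope]\label{hermite}
Consider the following equations for
$\psi,\phi_0,\dots,\phi_4\colon\Gamma\to\F_5$:
\begin{equation}\label{phi}
\partial_{5e}\phi_j=1,\quad \partial_{(0,1,-j)}\phi_j=0\quad(0\leq j\leq4),
\qquad \partial_e(\psi+\phi_0+\dots+\phi_4)=1.
\end{equation}
\begin{itemize}
\item[(i)] They have a solution with $\psi(x,y,t)=t\,1_{5\mid y}$.
\item[(ii)] In every solution, the function $y\mapsto\partial_e\psi(0,y,0)$ is
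non-constant.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $\phi_j(x,y,t)=\lfloor(t+jy)/5\rfloor\bmod5$. This is well defined on
$\Gamma$ and satisfies the first two equations. Since $\partial_e\phi_j$ is the
indicator of $5\mid t+1+jy$, the sum $\sum_j\partial_e\phi_j$ counts the
$j\in\F_5$ with $jy=-t-1$. There is one such $j$ if $5\nmid y$ (this is Hermite's
identity), and there are none or five if $5\mid y$. So the sum equals
$1-1_{5\mid y}$ in $\F_5$, as required.

(ii) Let $\gamma_j(t)=\partial_e\phi_j(0,0,t)$. By the first equation, $\gamma_j$
has period $5$ and $\gamma_j(0)+\dots+\gamma_j(4)=1$. By the second,
$\partial_e\phi_j(0,y,0)=\gamma_j(jy)$. The sum $\sum_{y=0}^4\gamma_j(jy)$ is
therefore $1$ for $j\neq0$, and it is $5\gamma_0(0)=0$ for $j=0$. The third
equation now gives
\[
\sum_{y=0}^4\partial_e\psi(0,y,0)=5-4=1,
\]
whereas five equal elements of $\F_5$ sum to $0$.
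\end{proof}

\begin{definition}
A \emph{puzzle} in unknowns $g_1,\dots,g_n\colon\Z^2\to\F_5$ consists of a
non-zero vector $h_i\in\Z^2$ for each $i$, and a set of \emph{forbidden patterns}
$(a_i)_{i\in I}\in\F_5^I$, where $I\subset\{1,\dots,n\}$ may vary and
$1\leq|I|\leq4$. We say that $g=(g_1,\dots,g_n)$ solves the puzzle if each $g_i$
is invariant under $h_i$, and there is no forbidden pattern $(a_i)_{i\in I}$ and
point $(x,y)$ with $g_i(x,y)=a_i$ for all $i\in I$.
\end{definition}

Thus a puzzle may impose any pointwise rules that involve at most four unknowns
each.

\begin{proposition}[Encoding a puzzle]\label{encode}
Suppose that a puzzle has a solution with $g_n(x,y)=y\bmod5$, and that $g_n$ is
constant in each of its periodic solutions. Then there is an aperiodic system of
tiling equations in $\Gamma\times\F_5^{5n+5}$.
\end{proposition}

\begin{proof}
Name the $5n+5$ components of $f\colon\Gamma\to\F_5^{5n+5}$ as $f_{i,a}$
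($1\leq i\leq n$, $a\in\F_5$) and $\phi_0,\dots,\phi_4$. The slope of $f_{i,a}$
will record whether $g_i=a$. Impose the following conditions, for all $i$ and $a$:
\begin{itemize}
\item[(a)] $f_{i,a}$ avoids the slopes $2$, $3$ and $4$;
\item[(b)] $\partial_e\sum_{b\in\F_5}f_{i,b}=1$;
\item[(c)] $\partial_{(h_i,0)}f_{i,a}=0$;
\item[(d)] $\sum_{i\in I}f_{i,a_i}$ avoids the slope $|I|$, for each forbidden
pattern $(a_i)_{i\in I}$;
\item[(e)] the equations \eqref{phi} hold with $\psi=f_{n,0}$.
\end{itemize}
By Lemma \ref{tiles}, it suffices to show that some $f$ satisfies (a)--(e), and
that no such $f$ has a periodic graph.

Let $g$ solve the puzzle with $g_n=y$, and set
$f_{i,a}(x,y,t)=t\,1_{g_i(x,y)=a}$. Then (a), (b) and (c) are clear. The slope of
the sum in (d) is the number of $i\in I$ with $g_i(x,y)=a_i$. This lies in
$\{0,\dots,|I|-1\}$, so it differs from $|I|$ modulo $5$, and (d) holds. Lemma
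\ref{hermite}(i) supplies functions $\phi_j$ satisfying (e).

Conversely, let $f$ satisfy (a)--(e), and fix $i$ and $(x,y)$. By (a), the five
values $\partial_ef_{i,a}(x,y,0)$, $a\in\F_5$, lie in $\{0,1\}$. By (b), exactly
one of them is $1$; define $g_i(x,y)$ to be the corresponding $a$. By (c) and
(d), $g$ solves the puzzle. By (e) and Lemma \ref{hermite}(ii), the indicator of
$g_n=0$ is non-constant, so $g$ is not periodic. But if the graph of $f$ were
invariant under a subgroup of finite index $m$, then $f$ would be invariant under
$m\Z^2\times\{0\}$, and $g$ would be periodic.
\end{proof}

\section{Reduction to the aperiodicity of a four-direction Sudoku}
\label{sec:sudoku}

\begin{definition}\label{sudoku}
A \emph{Sudoku solution} is a quadruple $S=(u,u',v,v')$ of functions
$\Z^2\to\F_5^\times$ with the following properties.
\begin{itemize}
\item[(i)] The functions $u$, $u'$, $v$, $v'$ depend only on the integers $x$,
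$x+y$, $y$, $y+5x$, respectively.
\item[(ii)] At every point $(x,y)$,
\begin{align*}
v=v'\ &\Longrightarrow\ v\in\{u'-u,\ u',\ -u\},\\
u=u'\ &\Longrightarrow\ u\in\{v'-v,\ v',\ -v\}.
\end{align*}
\end{itemize}
It is \emph{normalized} if $v(x,y)=v'(x,y)=y$ whenever $5\nmid y$.
\end{definition}

\begin{theorem}[Aperiodicity of the Sudoku]\label{aperiodic}
Normalized Sudoku solutions exist, and none of them is periodic.
\end{theorem}

We prove this in the next section. To deduce the main theorem, we add three
unknowns whose only job is to enforce the normalization.

\begin{proof}[Proof of Theorem \ref{main}]
Consider seven unknowns $u,u',v,v',w,w',k\colon\Z^2\to\F_5$. Require that
$S=(u,u',v,v')$ be a Sudoku solution, that $w$, $w'$, $k$ depend only on $x$,
$x+y$, $y$ respectively, and that at every point
\begin{equation}\label{clock}
k=w'-w,\qquad\qquad k\neq0\ \Longrightarrow\ v=v'=k.
\end{equation}
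Depending only on $x$, $x+y$, $y$ or $y+5x$ means being invariant under $(0,1)$,
$(1,-1)$, $(1,0)$ or $(1,-5)$, and each pointwise rule involves at most four
unknowns. So this is a puzzle, with $g_7=k$. It is solved by any normalized
Sudoku solution together with $w=x$, $w'=x+y$, $k=y$.

Now take a periodic solution of the puzzle. Writing $w,w',k$ as functions of one
variable, we have $k(y)=w'(x+y)-w(x)$. Keeping $x$ fixed while increasing $y$ by
one, and then choosing $x=-y$, we find that $k(y+1)-k(y)$ equals the constant
$\mu=w'(1)-w'(0)$. If $\mu\neq0$, then $k(y)=\mu(y-c)$ for some integer $c$.
Definition \ref{sudoku}(i),(ii) is preserved by translations and by non-zero
scalars, so by \eqref{clock}, $\mu^{-1}S(x,y+c)$ is a periodic normalized Sudoku
solution. This contradicts Theorem \ref{aperiodic}. Hence $\mu=0$ and $k$ is
constant.

Proposition \ref{encode} and Lemma \ref{stack} now give an aperiodic tiling
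equation in $\Z^2\times\Z/25\Z\times\F_5^{40+r}$.
\end{proof}

\begin{remark}\label{size}
The puzzle has at most $5^4+2\cdot5^3=875$ forbidden patterns. The graph
condition and (a), (b), (c), (e) use $1+105+7+35+11=159$ further tiles. For
$M\leq1034$ the quantity \eqref{prob} is less than $1$ when $r=12$, which gives
the group stated in the introduction.
\end{remark}

\section{Solving the Sudoku}\label{sec:solve}

Both halves of Theorem \ref{aperiodic} use the symmetry of rule (ii) under
exchanging the pairs $(u,u')$ and $(v,v')$.

\begin{lemma}[Existence]\label{exist}
Define $\delta\colon\Z\to\F_5^\times$ by $\delta(0)=1$ and
$\delta(5^jm)=m\bmod5$ for $j\geq0$ and $5\nmid m$. Then
\[
S(x,y)=\bigl(\delta(x),\ \delta(x+y),\ \delta(y),\ \delta(y+5x)\bigr)
\]
is a normalized Sudoku solution.
\end{lemma}

\begin{proof}
Only (ii) needs checking, and it holds at the origin, where $S=(1,1,1,1)$.

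Suppose $5\nmid y$, so that $v=v'=y$. Then $v=u'$ if $5\mid x$, $v=-u$ if
$5\mid x+y$, and $v=u'-u$ otherwise. This is the first implication. If moreover
$u=u'$, then $v=\pm u$ because $v\neq0$. So $u\in\{v',-v\}$, which is the second.

Since $\delta(5n)=\delta(n)$, the quadruple $S(y,5x)$ is $S(x,y)$ with its two
pairs exchanged. So if $5\mid y$, then (ii) holds at $(x,y)$ provided that it
holds at $(y/5,x)$. Two such steps divide both coordinates by $5$. Starting from
any non-zero point, we therefore reach the case $5\nmid y$.
\end{proof}

\begin{lemma}[Rigidity]\label{rigid}
For every normalized Sudoku solution there is an integer $c$ such that $u=x-c$
and $u'=x+y-c$, each wherever its right-hand side is non-zero in $\F_5$.
\end{lemma}

\begin{proof}
Write $u=\alpha(x)$ and $u'=\alpha'(x+y)$. For $n\in\Z$, consider the two-element
subsets
\[
D(n)=\{n,\ n-\alpha(n)\},\qquad D'(n)=\{n,\ n-\alpha'(n)\}
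\]
of $\F_5$, viewed as edges of a graph on five vertices.

Every $D(m)$ meets every $D'(n)$. This is clear if $m\equiv n\pmod5$. Otherwise
$v=v'=n-m$ at the point $(m,n-m)$, so by (ii) the residue $n-m$ equals
$\alpha'(n)-\alpha(m)$, $\alpha'(n)$ or $-\alpha(m)$. These three cases say,
respectively, that
\[
m-\alpha(m)=n-\alpha'(n),\qquad m=n-\alpha'(n),\qquad m-\alpha(m)=n.
\]

Any two edges $D(m_1)$, $D(m_2)$ also meet. If they did not, and $n$ were the
fifth vertex, then $D'(n)$ could not meet both. In the same way, any two edges
$D'(n_1)$, $D'(n_2)$ meet.

Pairwise intersecting edges either have a common vertex or form a triangle. Ours
cover all five vertices, so they have a common vertex $c$. Thus
$n-\alpha(n)=n-\alpha'(n)=c$ whenever $n\not\equiv c\pmod5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aperiodic}]
Existence is Lemma \ref{exist}. Suppose that some normalized solution $S$ is
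periodic, hence invariant under $(P,0)$ and $(0,Q)$ for some positive integers
$P,Q$. Choose $S,P,Q$ with $PQ$ minimal. Taking $y$ such that neither $y$ nor
$y+Q$ is a multiple of $5$, we get $y=v(0,y)=v(0,y+Q)=y+Q$ in $\F_5$. So
$5\mid Q$.

With $c$ as in Lemma \ref{rigid}, define
\[
\tilde S(x,y)=(v,v',u,u')(y+c,\,5x).
\]
The four components of $\tilde S$ depend only on $5x$, $5(x+y+c)$, $y+c$ and
$y+5x+c$, respectively, so $\tilde S$ satisfies (i). It satisfies (ii) by
symmetry. By Lemma \ref{rigid}, its last two components both equal $y$ when
$5\nmid y$. Thus $\tilde S$ is a normalized Sudoku solution. It is invariant under
$(Q/5,0)$ and $(0,P)$, contradicting the minimality of $PQ$.
\end{proof}

\end{document}
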